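\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\begin{center}
{\large Ion-Conducting Polymers -- Sharp Limits on the Fall of Diffusivity\\ with Crystallinity under Dynamic Disorder}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An ion in a semicrystalline polymer hops among amorphous and crystalline sites, with trapping times $\tau_1<\tau_2$, while the sites rearrange. The curve of diffusivity against crystallinity has been used, through an empirical formula, to tell quenched from dynamic disorder. We find exactly how steep this curve can be, for any morphology, any stationary rearrangement and any dimension. Let $K=\sqrt{\tau_2/\tau_1}$. If a further fraction $\delta$ crystallises and $D$ falls to $D'$, then
$$\frac{\sqrt D-\sqrt{D'}}{\sqrt D+\sqrt{D'}}\le\frac{K-1}{K+1}\,\delta^{1/K},$$
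and this is optimal for all $K$ and $\delta$. We also find the least $\delta$ for every prescribed pair $D,D'$, and show that the fall is at least of order $\delta^K$, again with the optimal exponent.
\end{abstract}
{\bf PACS No: 66.10.Ed; 66.30.-h; 61.41.+e; 05.40.Fb}
\bigskip

\par Ions in a polymer electrolyte move easily in the amorphous phase and slowly in the crystalline phase. Segmental motion keeps changing the arrangement of the two. The diffusivity $D$ therefore depends both on the crystalline fraction $\chi$ and on the dynamics of the host.

\par Mandal, Tarafdar and Bhattacharyya \cite{mtb} used this dependence to classify PEO-NH$_4$ClO$_4$ films. At low salt fraction $X$ their curve $D(\chi)$ looks like that of a frozen host. At high $X$ it first looks like that of a rapidly rearranging host, and then heads for zero near $\chi=0.66$, which their fit does not explain. In this communication we replace the fitted curve by limits that every rearranging trap medium must obey, and we construct the media that reach them.

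\par The analysis in \cite{mtb} rests on the random walk model of \cite{bt}. Sites have trapping time $\tau_1$ or $\tau_2$ and are redistributed after a time $\tau_r$. In $d$ dimensions the quenched and rapid limits are
\begin{equation}\label{lim}
2dD_q=\frac1{(1-\chi)\tau_1+\chi\tau_2},\qquad 2dD_a=\frac{1-\chi}{\tau_1}+\frac{\chi}{\tau_2}.
\end{equation}
For $d=2$ they were joined by the empirical rule
\begin{equation}\label{emp}
D=\frac{\alpha_2D_q+\alpha_1D_a}{\alpha_1+\alpha_2},\qquad
\alpha_1=1-e^{-\tau_1/(\chi\tau_r)},\quad \alpha_2=e^{-\tau_2/((1-\chi)\tau_r)}.
\end{equation}
Other theories of dynamic disorder treat particular dynamics: global renewal \cite{drn}, independently fluctuating bonds \cite{hz} or site energies \cite{bag}, and Gaussian fields \cite{kbb}. For general stationary media diffusive behaviour is known \cite{dgr}, but without a formula for $D$. The bracket $D_q\le D\le D_a$ would even allow $D(\chi)$ to jump. Estimates of Meyers type \cite{mey} exclude jumps, but do not give the optimal modulus of continuity. Finer results, for static conductors, require the added inclusions to be chosen independently \cite{bern}.

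\par We take the model in continuous time and leave the rearrangement arbitrary. An ion at $r\in\mathbb Z^d$ leaves at rate $w(r,t)$ for one of the $2d$ neighbours, chosen at random. The field $w$ is measurable, stationary and ergodic under translations in space and time, and is not affected by the ion. No mixing, Markov property or detailed balance is assumed. Periodic renewal is included by choosing the origin of time at random. Put
$$R=\tau_2/\tau_1>1,\qquad K=\sqrt R,\qquad k=\frac{K-1}{K+1},$$
and measure time in units of $\sqrt{\tau_1\tau_2}$. Then $w=K$ on amorphous sites and $w=1/K$ on crystalline ones. We write $c=2dD$, so that the mean square displacement, averaged over the medium, grows as $ct$.

\par Let $w$ and $w'$ be two such media, jointly stationary and ergodic. Suppose they agree except on a set $A$ of sites and times that is amorphous in $w$ and crystalline in $w'$. This set has volume fraction $\delta=\chi'-\chi>0$. We prove three statements, valid for every $d\ge1$ and $R>1$.

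\medskip\noindent (i) {\it The fall of the diffusivity obeys}
\begin{equation}\label{main}
\frac{\sqrt c-\sqrt{c'}}{\sqrt c+\sqrt{c'}}\le k\,\delta^{1/K}.
\end{equation}
{\it For every $\delta$ there are media that come arbitrarily close to equality.}

\medskip\noindent (ii) {\it Let $1/K\le c'<c\le K$. If $cc'\le1$, define $\gamma\in(1,K]$ and $\nu\in(0,1]$ by}
\begin{equation}\label{par}
c=\nu\gamma+\frac{1-\nu}K,\qquad c'=\frac\nu\gamma+\frac{1-\nu}K .
\end{equation}
{\it If $cc'>1$, use $(1/c',1/c)$ in place of $(c,c')$. Then a fall from $c$ to $c'$ requires}
\begin{equation}\label{least}
\delta\ \ge\ \delta_*=\nu\left(\frac1k\,\frac{\gamma-1}{\gamma+1}\right)^{K}.
\end{equation}
{\it Every such triple $(c,c',\delta_*)$ is approached by actual media.}

\medskip\noindent (iii) {\it The fall is never smaller than}
\begin{equation}\label{low}
\ln(c/c')\ge2(1-1/K)\,\delta^{K}.
\end{equation}
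{\it The exponent is optimal, and the constant is within a factor $2$ of the best one.}

\medskip\noindent The parameters in (\ref{par}) are well defined. The ratio $(Kc'-1)/(Kc-1)=(K/\gamma-1)/(K\gamma-1)$ decreases from 1 to 0 as $\gamma$ goes from 1 to $K$, and so fixes $\gamma$. Then $c-c'$ fixes $\nu$. The product $cc'$ increases with $\nu$ and equals 1 at $\nu=1$.

\par The exponents $K^{\pm1}$ are those of the area distortion theorem for planar quasiconformal maps \cite{ast}, which is the closest precedent we know. Our proof uses Burkholder's function \cite{bur,aips}, written as an integral over scales as in \cite{bms}. Inequality (\ref{prod}) below is a parabolic relative of inequalities of \v Sver\'ak and M\"uller \cite{sm}, and its proof adapts the envelope of the Krylov--Tso maximum principle \cite{tso}. The Burkholder inequality for planar gradient fields has recently been settled \cite{new}. We do not use these results, and claim no priority for the Burkholder method. The extremal media are space-time versions of the laminates of Milton and Faraco \cite{mf}.

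\par We begin with the stationary ion density. From here on $w$ may take any values in $[1/K,K]$. Brackets or a bar denote the average of a stationary field, and $\Delta f$ is the mean of $f$ over the neighbours minus $f$. Call two square integrable stationary fields $(f,g)$ a {\it forward pair} if $\partial_tf=\Delta g$, and a {\it backward pair} if $-\partial_tf=\Delta g$. In the spectral representation $\Delta$ becomes $-a\le0$ and $\partial_t$ becomes $i\omega$. By ergodicity only constants have $a=\omega=0$. With $u=f+g$ and $v=f-g$, the forward equation reads
\begin{equation}\label{S}
u-\bar u=S(v-\bar v),\qquad S=\frac{a-i\omega}{a+i\omega}.
\end{equation}
The operator $S$ is unitary on fields of mean zero, and backward pairs obey (\ref{S}) with its adjoint. Let $(f,g)$ be forward and $(f^*,g^*)$ backward. Since $4fg=u^2-v^2$ and $2(gf^*-fg^*)=uv^*-vu^*$, we get
\begin{equation}\label{id}
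\av{fg}=\bar f\bar g,\qquad \av{gf^*-fg^*}=\bar g\,\overline{f^*}-\bar f\,\overline{g^*}.
\end{equation}

\par The stationary density is the $f$ with $\bar f=1$ for which $(f,g)$, $g=wf$, is a forward pair. Put $\mu=(1-w)/(1+w)$ and extend $S$ by $S1=-1$. The conditions on $f$ then become $v=\mu u$ and
\begin{equation}\label{fix}
u=2+S(\mu u).
\end{equation}
As $|\mu|\le k<1$, this has a unique solution in $L^2$. By the Neumann series the solution is continuous under uniform changes of $\mu$ and under strong convergence of $S$.

\par To identify $c$, let $\rho_t$ be the present density of ions that were spread with unit density a time $t$ ago. The mean square displacement at time $t$ has derivative $\av{w\rho_t}$. The field $f_z=z\int_0^\infty e^{-zt}\rho_t\,dt\ge0$ solves
$$\partial_tf_z=\Delta(wf_z)+z(1-f_z).$$
It is the only integrable stationary solution, because the difference $e$ of two solutions obeys $\partial_t|e|\le\Delta(w|e|)-z|e|$, whose average gives $\av{|e|}=0$. This equation is (\ref{fix}) with $S$ replaced by the contraction $(a-i\omega-z)/(a+i\omega+z)$, which tends strongly to $S$ as $z\to0$. Hence $f_z\to f$ in $L^2$, so $f\ge0$, and Karamata's Tauberian theorem gives $c=\bar g$.

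\par Two consequences will be needed. First, (\ref{id}) gives $\av{wf^2}=c$. The Cauchy--Schwarz inequality and $\av{w(f-1)^2}\ge0$ then give $\av{1/w}^{-1}\le c\le\av w$, which is the bracket $D_q\le D\le D_a$. Second, let $f^*\ge0$ be the backward density, constructed in the same way. The second identity in (\ref{id}) shows that $\av{wf^*}=c$. Applied to two different media it gives
\begin{equation}\label{rec}
c-c'=\av{(w-w')\,f\,f'^*}.
\end{equation}
In particular, lowering hopping rates never raises $D$.

\par The main tool is the following inequality. Writing $f_+=\max(f,0)$, every forward or backward pair satisfies
\begin{equation}\label{prod}
\av{f_+\,g_+}\ \ge\ (\bar f)_+\,(\bar g)_+ .
\end{equation}
We may assume $\bar f,\bar g>0$ and, by reversing time, that the pair is forward. It is enough to treat
$$f=\bar f+\Delta\psi,\qquad g=\bar g+\partial_t\psi,$$
where $\psi$ is a bounded stationary field smoothed in time, so that $|\partial_t\psi|\le L$. Indeed, the corresponding fields $v-\bar v=(\Delta-\partial_t)\psi$ are dense among fields of mean zero, $v$ fixes $u$ through (\ref{S}), and (\ref{prod}) is stable under $L^2$ limits.

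\par Fix a realisation. Call a function $\phi(r,t)$, not necessarily continuous, admissible if
$$\phi\le\psi,\qquad \bar f+\Delta\phi\ge0,\qquad \bar gt+\phi(r,t)\ \hbox{ is nondecreasing in }t .$$
The constant $\inf\psi$ is admissible, and so is any supremum of admissible functions. Let $\phi$ be the largest admissible function. It is bounded. Since $\phi(r,t+\epsilon)-L|\epsilon|$ is also admissible, $\phi$ is Lipschitz in $t$. Put
$$\tilde f=\bar f+\Delta\phi\ge0,\qquad \tilde g=\bar g+\partial_t\phi\ge0 .$$
Where $\phi=\psi$, the function $\psi-\phi$ is at a minimum. There $\tilde f\le f$, and $\tilde g=g$ for almost every $t$.

\par Suppose instead that $\phi<\psi$ and $\tilde f>0$ at $(r,t)$. On a short interval around $t$, replace the nondecreasing function $t'\mapsto\bar gt'+\phi(r,t')$ by its value at the right end of the interval. This raises $\phi$ slightly at $r$ and can only raise $\tilde f$ at the neighbours, so the result is admissible. By maximality nothing has changed, and hence $\tilde g=0$ near $t$. In all cases, therefore, $\tilde f\tilde g\le f_+g_+$ almost everywhere. Finally,
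$$\tilde f\tilde g-\bar f\bar g=\bar g\,\Delta\phi+\bar f\,\partial_t\phi+\partial_t\phi\,\Delta\phi .$$
Summed over a cube, the last term is $-(4d)^{-1}\partial_t\sum_{\rm bonds}(\nabla\phi)^2$ plus boundary terms. Since $\phi$ and $\partial_t\phi$ are bounded, the mean of the right side over a large space-time box tends to zero, uniformly in the realisation. Averaging $f_+g_+$ over the box and over realisations proves (\ref{prod}).

\par We next turn (\ref{prod}) into moment bounds. Consider a pair with $f\ge0$, $\bar f>0$ and $f/K\le g\le Kf$. Put $M=\max(f,g)$, $m=\min(f,g)$, and define the symmetric functions, homogeneous of degree two,
\begin{equation}\label{Phi}
\Phi=M^2\left(\frac{Km/M-1}{K-1}\right)^{1-1/K},\qquad
\Psi=m^2\left(\frac{K-M/m}{K-1}\right)^{1-K}.
\end{equation}
With $p=2K/(K-1)$ and $q=2/(K-1)$ we claim that
\begin{equation}\label{mom}
\av{\Phi(f,g)^{p/2}}\le\Phi(\bar f,\bar g)^{p/2},\qquad
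\av{\Psi(f,g)^{-q/2}}\le\Psi(\bar f,\bar g)^{-q/2}.
\end{equation}
For a constant $h>0$ let $\Pi_h=(h-f)(h-g)$. Apply (\ref{prod}) to the pairs $(h-f,h-g)$ and $(f-h,g-h)$, and subtract it from the first identity in (\ref{id}). This shows that the averages of $\Pi_h1_{h<M}$ and $\Pi_h1_{h>m}$ are at most their values at $(\bar f,\bar g)$. Since $p/(p-2)=(q+2)/q=K$, direct integration gives
$$\int_0^Mh^{p-3}\,\Pi_h\,dh=\frac{M^{p-1}(Km-M)}{p(p-1)}=\frac{K-1}{p(p-1)}\,\Phi^{p/2},$$
$$\int_m^\infty h^{-q-3}\,\Pi_h\,dh=\frac{m^{-q-1}(Km-M)}{(q+1)(q+2)}=\frac{K-1}{(q+1)(q+2)}\,\Psi^{-q/2}.$$
Restrict the first integral to $h\le T$ and the second to $h\ge1/T$. They may then be exchanged with the average. Both stay nonnegative, because $\Pi_h$ is negative only for $m<h<M$ and the complete integrals are nonnegative. Fatou's lemma as $T\to\infty$ gives (\ref{mom}). The second integral diverges where $f=g=0$, so this also shows that $f>0$ almost surely.

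\par We also need the pointwise comparisons
\begin{equation}\label{pt}
Q(f,g):=\frac{(Kf-g)(Kg-f)}{(K-1)^2}\ \le\ \Phi\ \le\ fg\ \le\ \Psi .
\end{equation}
For the first two, scale to $M=1$ and put $y=(Km-1)/(K-1)\in[0,1]$. Then
$$Q=y\Big(1+\frac{1-y}K\Big),\qquad \Phi=y^{1-1/K},\qquad fg=\frac1K+\Big(1-\frac1K\Big)y .$$
Both follow from $y^\beta\le1-\beta(1-y)$, with $\beta=1/K$ and $\beta=1-1/K$ respectively. For the third, scale to $m=1$, so that $\Psi\ge e^{M-1}\ge M$.

\par We can now prove (\ref{low}). Give the sites in $A$ a rate $s\in(1/K,K)$, and let $c_s,f_s,f_s^*$ refer to this medium. By (\ref{rec}), $dc_s/ds=\av{1_Af_sf_s^*}$. Let $Z$ be the geometric mean of $\Psi$ for the forward pair and $\Psi$ for the backward pair. On $A$ it equals $\Psi(1,s)f_sf_s^*$. H\"older's inequality, the Cauchy--Schwarz inequality and (\ref{mom}) give
$$\delta\le\av{1_AZ}^{1/K}\av{Z^{-q/2}}^{1-1/K}\le\av{1_AZ}^{1/K}\,\Psi(1,c_s)^{-1/K}.$$
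Since $\Psi(1,c_s)\ge c_s$, it follows that $d\ln c_s/ds\ge\delta^K/\Psi(1,s)$. The ranges $s<1$ and $s>1$ contribute equally to the integral, by the substitution $s\to1/s$. Thus
$$\ln\frac c{c'}\ge2\delta^K\int_1^K\Big(\frac{K-s}{K-1}\Big)^{K-1}ds=2\Big(1-\frac1K\Big)\delta^K .$$

\par For (\ref{main}) and (\ref{least}) there is an obstacle: (\ref{rec}) couples a forward density of one medium to a backward density of the other. We get round it by building a third medium from the two solutions. Fix $b\in(c',c)$, put $\lambda=(b-c')/(c-c')$, and define
$$F=\lambda f+(1-\lambda)f',\qquad G=\lambda g+(1-\lambda)g',\qquad w^0=G/F .$$
The rates $w^0$ lie in $[1/K,K]$ and equal $w$ outside $A$. Since $(F,G)$ is a forward pair with $\bar F=1$, the stationary density of $w^0$ is $F$, and its value of $c$ is $\bar G=b$. Let $F^*$ be its backward density and $G^*=w^0F^*$. On $A$ we have $g=Kf$ and $g'=f'/K$, so
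$$\lambda f=F\,\frac{w^0-1/K}{K-1/K}\qquad\hbox{on }A .$$
Apply (\ref{rec}) to $w$ and $w^0$ and multiply by $\lambda$. This gives the exact relation
\begin{equation}\label{exact}
\frac{(c-b)(b-c')}{c-c'}=\av{1_A(K-w^0)\,\lambda f\,F^*}=k\,\av{1_A\,Q(1,w^0)\,FF^*}.
\end{equation}
By (\ref{pt}), $Q(1,w^0)FF^*\le[\Phi(F,G)\,\Phi(F^*,G^*)]^{1/2}$. As $1-2/p=1/K$, H\"older's inequality and (\ref{mom}) bound both $\av{1_A\Phi(F,G)}$ and $\av{1_A\Phi(F^*,G^*)}$ by $\delta^{1/K}\Phi(1,b)$. Therefore
\begin{equation}\label{master}
\frac{(c-b)(b-c')}{c-c'}\ \le\ k\,\delta^{1/K}\,\Phi(1,b)\qquad\hbox{for all }c'<b<c .
\end{equation}

\par Taking $b=\sqrt{cc'}$ and using $\Phi(1,b)\le b$ gives (\ref{main}). If $cc'\le1$, take instead $b=\nu+(1-\nu)/K$. The left side of (\ref{master}) is then $\nu(\gamma-1)/(\gamma+1)$, while $\Phi(1,b)=\nu^{1-1/K}$. This gives (\ref{least}). The case $cc'>1$ follows because the substitution $(c,b,c')\to(1/c',1/b,1/c)$ divides both sides of (\ref{master}) by $b^2$.

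\par It remains to construct the extremal media. Let $w=W(\theta_1,\dots,\theta_n)$, where the $\theta_j$ are angles modulo 1 with independent uniform initial values $\theta_j^0$. Put $\epsilon_j=\epsilon^{\,n+1-j}$, and let each layer $j$ be of one of two kinds:
$$\theta_j=\theta_j^0+\epsilon_jr_1\quad\hbox{(frozen)},\qquad \theta_j=\theta_j^0+\epsilon_j^2\,t\quad\hbox{(dynamic)} .$$
Here $r_1$ is the first coordinate of $r$. For transcendental $\epsilon$ the medium is ergodic. Consider a nonconstant Fourier mode on the torus, and let $j$ be the largest index on which it depends. As $\epsilon\to0$, its multiplier $S$ tends to $+1$ if layer $j$ is frozen and to $-1$ if it is dynamic. So $S$ converges strongly, and the solution of (\ref{fix}) converges.

\par In the limit, let $f_j$ and $g_j$ be the averages of $f$ and $g$ over $\theta_{j+1},\dots,\theta_n$. Equation (\ref{S}) says that $g_j=g_{j-1}$ for a frozen layer and $f_j=f_{j-1}$ for a dynamic one. Starting from $c_n=W$, we obtain $g_j=c_jf_j$ by downward induction. Here $c_{j-1}$ is the harmonic mean of $c_j$ over $\theta_j$ for a frozen layer, and the arithmetic mean for a dynamic one. The limiting value of $c$ is $c_0$.

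\par Now let the layers act in the order $1,2,\dots,n$. Each assigns a definite phase to a fraction $\eta/2$ of the sites still undecided. We alternate dynamic layers that assign the crystalline phase with frozen layers that assign the amorphous phase. The sites left at the end form the set $A$. With $\ell/\eta$ pairs of layers and $\eta\to0$, we get $\delta=e^{-\ell}$ and $\chi=(1-\delta)/2$. The recursion for $c_j$ is Euler's scheme for
\begin{equation}\label{ode}
\frac{dc}{d\ell}=\frac12\Big(\frac1K-c\Big)+\frac c2\Big(1-\frac cK\Big)=\frac{1-c^2}{2K}.
\end{equation}
The initial value is $K$ if $A$ is amorphous and $1/K$ if it is crystalline. The two solutions are
\begin{equation}\label{ext}
\frac{c-1}{c+1}=k\,\delta^{1/K},\qquad c'=\frac1c ,
\end{equation}
which is equality in (\ref{main}). This proves (i).

\par For (ii), choose $\ell$ so that (\ref{ext}) gives $c=\gamma$. Then add one outermost layer that decides a fraction $1-\nu$ of the sites. It is dynamic and crystalline if $cc'\le1$, and frozen and amorphous otherwise. The result is (\ref{par}), or its reciprocal version, with $\delta=\delta_*$.

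\par For (iii), exchange the roles of the two phases, so that the frozen layers are crystalline and the dynamic ones amorphous. Then (\ref{ode}) becomes $dc/d\ell=K(1-c^2)/2$, and $\ln(c/c')=4\,{\rm artanh}(k\delta^K)$. As $\delta\to0$ this exceeds the right side of (\ref{low}) by the factor $2K/(K+1)<2$. This completes the proofs.

\par Table 1 evaluates (\ref{main}) for the four contrasts fitted in \cite{mtb}. Its last column cannot be lowered. Read in the other direction, (\ref{main}) turns two points of a measured curve into a lower bound on $\tau_2/\tau_1$, with no assumption about $\tau_r$. For example, a fourfold fall within $\delta=0.05$ needs $R>20$. This applies when the second state arises from the first by further crystallisation. If some sites also melt, (\ref{rec}) shows that (\ref{main}) still holds, with $\delta$ the fraction that crystallises.

\begin{table}[h]
\begin{center}
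Table 1 : Upper limits on $D/D'$ when $\chi$ rises from 0.475 to 0.525.\\[2mm]
\begin{tabular}{|c|c|c|c|c|}\hline
Regime & Temperature & $R$ & $D_a(\chi)/D_q(\chi')$ & Sharp limit (\ref{main})\\ \hline
low $X$ & 35$^\circ$C & 40 & 11.5 & 7.04\\ \hline
low $X$ & 47$^\circ$C & 20 & 6.02 & 3.85\\ \hline
high $X$ & 35$^\circ$C & 7.33 & 2.55 & 1.85\\ \hline
high $X$ & 47$^\circ$C & 1.78 & 1.12 & 1.06\\ \hline
\end{tabular}
\end{center}
\end{table}

\par The same tools bear on the interpretation given in \cite{mtb}. First, no medium can follow (\ref{emp}) for all parameters. At $\chi=1/2$, $\tau_1=1$ and $\tau_r=100$, that rule gives $4D\approx0.063$ for $\tau_2=50$, but $4D\to0.5$ as $\tau_2\to\infty$. Deeper traps would then speed up the ion, contrary to (\ref{rec}). Second, a straight line does not by itself imply rapid rearrangement. A single dynamic layer gives $D=D_a$ however slowly it switches.

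\par Third, trapping alone can imitate a percolation threshold. Let an outer frozen layer keep a fraction $1-\chi_c$ permanently amorphous, and let a dynamic layer switch the rest between the two phases. For $\chi\le\chi_c$ the rule of means gives, in the original units,
\begin{equation}\label{perc}
\frac1{2dD}=(1-\chi_c)\tau_1+\frac{\chi_c^2}{(\chi_c-\chi)/\tau_1+\chi/\tau_2}.
\end{equation}
This curve leaves $\chi=0$ along the line $D_a$ and reaches the quenched curve at $\chi_c$. For $\chi_c=2/3$ and $\tau_2\to\infty$ it becomes $2dD\tau_1=(2-3\chi)/(2-\chi)$, which vanishes linearly at $\chi=2/3$. That is the qualitative shape reported for the high $X$ films. It is not a fit to their data, and by the bracket (\ref{lim}) a near-vanishing $D$ needs a much larger contrast than the high $X$ values in Table 1.

\par In conclusion, for every stationary dynamic disorder the fall of diffusivity on crystallising a fraction $\delta$ lies between the orders $\delta^{K}$ and $\delta^{1/K}$, where $K=\sqrt{\tau_2/\tau_1}$. The steepest fall is now known exactly. It is approached by hosts in which quenched and dynamic disorder alternate on many scales. We have not determined the best constant in (\ref{low}), nor the sharp bound when $\chi$ and $\chi'$ are prescribed separately with $\chi+\chi'\ne1$.

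\end{document}
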